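\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,esint,enumitem}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\MM{{\mathbb M}}
\def\eps{\varepsilon}
\def\one{{\mathbf 1}}
\def\mm{{\rm m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[$\Gamma$-convergence by Lipschitz truncation]{\boldmath$\Gamma$\unboldmath-convergence in Cheeger-Sobolev spaces by Lipschitz truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $\Gamma$-convergence theorem of Anza Hafsa and Mandallena for nonconvex integrals in Cheeger-Sobolev spaces. One assertion of that theorem, the equality for the $\Gamma$-limit sup, is false as stated. We give a counterexample, prove the identity that replaces this equality, and prove the other assertions under the original hypotheses.
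\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a positive Radon measure on a complete, separable and locally compact length space $(X,d)$. Fix a bounded open set $\Omega\subset X$, an exponent $p>1$ and an integer $m\geq1$. For $u$ in the Cheeger-Sobolev space $W^{1,p}_\mu(\Omega;\RR^m)$ (see \S3.1) and $A$ in the class $\mathcal O(\Omega)$ of open subsets of $\Omega$, set
\begin{equation}\label{energy}
E_t(u,A):=\int_A L_t(x,\nabla_\mu u(x))\,d\mu(x),\qquad t>0.
\end{equation}
The integrands $L_t:\Omega\times\MM\to[0,\infty]$, with $\MM:=\RR^{m\times N}$, are Borel functions of $p$-growth. They need be neither convex nor continuous.

The main theorem of Anza Hafsa and Mandallena \cite[Theorem 2.2]{AHM17} describes the behavior of \eqref{energy} as $t\to\infty$ through Dirichlet problems on small balls. It bounds the $\Gamma$-limit inf from below by one integral, and it states that the $\Gamma$-limit sup equals another. (All our references to \cite{AHM17} are to the arXiv text.) In $\RR^N$ this approach goes back to Dal Maso and Modica \cite{DMM86} and to Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM98}. The closest Euclidean result is in \cite{AHM16}, where the $\Gamma$-limit sup is bounded from above by such an integral. For metric measure spaces, see also \cite{AHM15} on relaxation, \cite{AHM22} on abstract local functionals and \cite{AHM24} on unbounded integrands.

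The equality for the $\Gamma$-limit sup cannot be proved, because it fails already on an interval (Example \ref{example}). We prove the rest of the theorem: the lower bound, the existence of the limit that defines the second integrand, and the inequality ``$\leq$'' for the $\Gamma$-limit sup. We also show that the second integral is exactly the superadditive envelope of the $\Gamma$-limit sup, which tells when the stated equality holds. The $\Gamma$-convergence and relaxation results \cite[Corollaries 2.3 and 2.4]{AHM17} follow with no loss.

The proof in \cite{AHM17} uses De Giorgi's slicing twice, the De Giorgi-Letta criterion, the Radon-Nikodym theorem, the Vitali envelope and a differentiation lemma for it, and a cut-off argument based on the $L^p$-differentiability of Sobolev functions. We replace these by one truncation lemma and one covering by finitely many balls. The lemma serves both to impose boundary values and to freeze the gradient. It also removes the need for functions with constant $\mu$-gradient, which may not exist (Remark \ref{affine}).

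The ingredients have earlier sources. Lipschitz truncation was applied to nonconvex integrals by Acerbi and Fusco \cite{AF84}, and our lemma is a relative of the decomposition lemma of \cite{FMP98}. We obtain zero boundary values by also truncating the quotient of the function by the distance to the boundary, as in \cite{KKM00}. The device of averaging truncations over dyadic levels is due to Keith and Zhong \cite{KZ08} (see also \cite{KLVZ19}); their self-improvement theorem is not used. Recovery families are glued from almost minimizers on disjoint balls, as in \cite{BFM98,AHM16,AHM17}.

\medskip

Section 2 contains the statements and the counterexample. In Section 3 we recall standard facts of analysis on metric spaces and prove the truncation lemma. The theorem is proved in Section 4.

\subsubsection*{Notation} We write $Q_\rho(x):=\{y\in X:d(x,y)<\rho\}$. The characteristic function of $B$ is $\one_B$, and $\fint_B$ is the $\mu$-average over $B$. ``Almost everywhere'' refers to $\mu$. The letter $C$ denotes constants that depend only on $p,m,N$ and the constants in \eqref{doubling}--\eqref{growth} and \eqref{normal}. We discard the trivial cases where $\mu(\Omega)=0$ or $X$ is a point.

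\section{Main results}

\subsection{The \boldmath$\Gamma$\unboldmath-convergence theorem}
The following hypotheses, which are those of \cite{AHM17}, are in force throughout. There are $C_d,\sigma\geq1$ and $C_P>0$ such that
\begin{gather}
\mu(Q_{2\rho}(x))\leq C_d\,\mu(Q_\rho(x)),\label{doubling}\\
\fint_{Q_\rho(x)}\Big|f-\fint_{Q_\rho(x)}f\,d\mu\Big|\,d\mu\leq C_P\,\rho\Big(\fint_{Q_{\sigma\rho}(x)}g^p\,d\mu\Big)^{1/p}\label{poincare}
\end{gather}
whenever $x\in\Omega$, $\rho>0$ and $g\in L^p_\mu(\Omega)$ is a $p$-weak upper gradient of $f\in L^p_\mu(\Omega)$. (We use \eqref{poincare} only when $Q_{\sigma\rho}(x)\subset\Omega$.) There are $\alpha,\beta>0$ such that, for every $t>0$,
\begin{equation}\label{growth}
\alpha|\xi|^p\leq L_t(x,\xi)\leq\beta(1+|\xi|^p)\quad\text{for a.e. $x\in\Omega$ and all $\xi\in\MM$.}
\end{equation}

The $\Gamma$-limit inf and the $\Gamma$-limit sup are
\begin{align*}
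E^-(u,A)&:=\inf\Big\{\liminf_{t\to\infty}E_t(u_t,A):u_t\to u\text{ in }L^p_\mu(\Omega;\RR^m)\Big\},\\
E^+(u,A)&:=\inf\Big\{\limsup_{t\to\infty}E_t(u_t,A):u_t\to u\text{ in }L^p_\mu(\Omega;\RR^m)\Big\},
\end{align*}
where $u_t\in W^{1,p}_\mu(\Omega;\RR^m)$. When they agree, their common value is the $\Gamma$-limit. Both are nondecreasing in $A$. The lower limit of a sum is at least the sum of the lower limits, so $E^-(u,\cdot)$ is \emph{superadditive}: $E^-(u,A\cup A')\geq E^-(u,A)+E^-(u,A')$ if $A\cap A'=\emptyset$. For $Q_\rho(x)\subset\Omega$ and $\xi\in\MM$, put
\begin{equation}\label{cell}
\mathcal H^\rho_\mu L_t(x,\xi):=\inf\Big\{\fint_{Q_\rho(x)}L_t(y,\xi+\nabla_\mu w(y))\,d\mu(y):w\in W^{1,p}_{\mu,0}(Q_\rho(x);\RR^m)\Big\}.
\end{equation}

\begin{theorem}\label{main}
Let $u\in W^{1,p}_\mu(\Omega;\RR^m)$ and set
\begin{align*}
L^-_u(x)&:=\limsup_{\rho\to0}\,\liminf_{t\to\infty}\mathcal H^\rho_\mu L_t(x,\nabla_\mu u(x)),\\
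L^+_u(x)&:=\lim_{\rho\to0}\,\limsup_{t\to\infty}\mathcal H^\rho_\mu L_t(x,\nabla_\mu u(x)).
\end{align*}
The limit defining $L^+_u$ exists a.e., both functions belong to $L^1_\mu(\Omega)$, and for every $A\in\mathcal O(\Omega)$,
\begin{align}
E^-(u,A)&\geq\int_AL^-_u\,d\mu,\label{lower}\\
E^+(u,A)&\leq\int_AL^+_u\,d\mu=\sup\sum_jE^+(u,A_j),\label{upper}
\end{align}
where the supremum is over all finite families $\{A_j\}$ of disjoint open subsets of $A$.
\end{theorem}

Since $E^-\leq E^+$, we obtain \cite[Corollary 2.3]{AHM17} at once.

\begin{corollary}\label{convergence}
Suppose that $\lim_{t\to\infty}\mathcal H^\rho_\mu L_t(x,\xi)$ exists for a.e.\ $x\in\Omega$, all $\xi\in\MM$ and all sufficiently small $\rho>0$. Then, for all $u\in W^{1,p}_\mu(\Omega;\RR^m)$ and $A\in\mathcal O(\Omega)$,
$$
E^-(u,A)=E^+(u,A)=\int_A\lim_{\rho\to0}\lim_{t\to\infty}\mathcal H^\rho_\mu L_t(x,\nabla_\mu u(x))\,d\mu(x).
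$$
\end{corollary}

\subsection{The case of equality}
In \cite[Theorem 2.2]{AHM17} the inequality in \eqref{upper} is stated as an equality. Its exact range of validity is the following.

\begin{corollary}\label{equality}
Let $u\in W^{1,p}_\mu(\Omega;\RR^m)$. Then $E^+(u,A)=\int_AL^+_u\,d\mu$ for all $A\in\mathcal O(\Omega)$ if and only if $E^+(u,\cdot)$ is superadditive. This holds in particular if $E^+(u,\cdot)=E^-(u,\cdot)$.
\end{corollary}

Indeed, integrals are additive. Conversely, if $E^+(u,\cdot)$ is superadditive, the supremum in \eqref{upper} equals $E^+(u,A)$. The superadditivity of $E^+(u,\cdot)$ is asserted without proof in the proof of \cite[Lemma 4.1]{AHM17}, and it can fail.

\begin{example}\label{example}
Take $X=\Omega=[0,1]$ with the Lebesgue measure and the usual derivative, and $m=1$. Let $L_t(x,\xi):=a_t(x)|\xi|^p$, where $a_t:=1+\one_{[0,1/2]}$ if the integer part of $t$ is even, and $a_t:=1+\one_{[1/2,1]}$ if it is odd. Let $u(x):=x$. The choice $u_t=u$ gives $E^+(u,\Omega)\leq3/2$. If $x\notin\{0,1/2,1\}$ and $\rho$ is small, each $a_t$ is constant on $Q_\rho(x)$, so $\mathcal H^\rho_\mu L_t(x,1)=a_t(x)$ by Jensen's inequality. Hence $L^+_u=2$ a.e., and
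$$
E^+(u,\Omega)\leq\frac32<2=\int_\Omega L^+_u\,d\mu.
$$
By Corollary \ref{equality}, $E^+(u,\cdot)$ is not superadditive, so no other integrand represents it either.
\end{example}

\subsection{Relaxation}
If $L_t=L$ for all $t$, then $E^-(\cdot,A)$ is the $L^p_\mu$-lower semicontinuous envelope $\overline E(\cdot,A)$ of \eqref{energy}, and Corollary \ref{convergence} applies. This gives \cite[Corollary 2.4]{AHM17}, first obtained in \cite{AHM15}.

\begin{corollary}
For all $u\in W^{1,p}_\mu(\Omega;\RR^m)$ and $A\in\mathcal O(\Omega)$,
$$
\overline E(u,A)=\int_A\lim_{\rho\to0}\mathcal H^\rho_\mu L(x,\nabla_\mu u(x))\,d\mu(x).
$$
\end{corollary}

\section{Auxiliary results}

\subsection{Cheeger-Sobolev spaces}
By Cheeger's theorem \cite[Theorem 4.38]{Che99} (see also \cite{Kei04}), almost all of $\Omega$ is partitioned into countably many measurable sets $\Omega_i$, called charts, which carry Lipschitz coordinates $\varphi^i:\Omega\to\RR^{N(i)}$, $N(i)\leq N$, with the following property. For every Lipschitz $v:\Omega\to\RR^m$ and a.e.\ $x\in\Omega_i$ there is a unique $m\times N(i)$ matrix $\nabla_\mu v(x)$ such that
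$$
v(y)=v(x)+\nabla_\mu v(x)\big(\varphi^i(y)-\varphi^i(x)\big)+o(d(x,y)).
$$
We pad with zeros, so that $\varphi^i$ takes values in $\RR^N$ and $\nabla_\mu v$ in $\MM$.

The space $W^{1,p}_\mu(\Omega;\RR^m)$ is the completion of the Lipschitz maps under the norm $\|v\|_{L^p_\mu}+\|\nabla_\mu v\|_{L^p_\mu}$. It embeds in $L^p_\mu(\Omega;\RR^m)$, and $\nabla_\mu$ extends linearly to it \cite[Theorem 10]{FHK99}. The subspace $W^{1,p}_{\mu,0}(A;\RR^m)$ is the closure of the set ${\rm Lip}_0(A;\RR^m)$ of Lipschitz maps vanishing on $\Omega\setminus A$. As in \cite[\S3.1]{AHM17}, the charts are normalized so that
\begin{equation}\label{normal}
C^{-1}g_v\leq|\nabla_\mu v|\leq Cg_v\quad\text{a.e.}
\end{equation}
for scalar $v$, where $g_v$ is the minimal $p$-weak upper gradient (see \cite[\S4]{Che99}, \cite[\S B.2]{BB11}).

Let $u\in W^{1,p}_\mu(\Omega;\RR^m)$. The last $N-N(i)$ columns of $\nabla_\mu u$ vanish a.e.\ on $\Omega_i$, because this property passes to $L^p_\mu$-limits. So, for a.e.\ $x\in\Omega_i$, the Lipschitz map $\ell_x:=\nabla_\mu u(x)\varphi^i$ satisfies
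\begin{equation}\label{ell}
\nabla_\mu\ell_x=\nabla_\mu u(x)\quad\text{a.e.\ on }\Omega_i.
\end{equation}

We use the following classical consequences of \eqref{doubling}, \eqref{poincare} and \eqref{normal}. None of them involves the integrands.

\begin{proposition}\label{facts}
Let $v\in W^{1,p}_\mu(\Omega;\RR^m)$.
\begin{enumerate}[leftmargin=*,label={\rm(\alph*)}]
\item We have $\nabla_\mu v=0$ a.e.\ on $\{v=0\}$. If $v$ is $\lambda$-Lipschitz, then $|\nabla_\mu v|\leq C\lambda$ a.e. Inequality \eqref{poincare} holds with $f=v$ and $g=C|\nabla_\mu v|$.
\item Lebesgue's differentiation theorem holds in $\Omega$. So does Vitali's theorem: a family of closed balls in $\Omega$ that contains balls of arbitrarily small radius centered at a.e.\ point of a set has a countable disjoint subfamily covering almost all of that set. The maximal function $Mf(y):=\sup\{\fint_{Q_\tau(y)}|f|\,d\mu:Q_\tau(y)\subset\Omega\}$ satisfies $\mu(\{Mf>\lambda\})\leq C\lambda^{-1}\|f\|_{L^1_\mu(\Omega)}$ for all $\lambda>0$.
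\item If $y,y'$ are Lebesgue points of $v$, $\tau:=d(y,y')$ and $Q_{3\sigma\tau}(y)\subset A\in\mathcal O(\Omega)$, then
$$
|v(y)-v(y')|\leq C\tau\big(h(y)+h(y')\big),\quad\text{where }h:=\big(M(\one_A|\nabla_\mu v|^p)\big)^{1/p}.
$$
\item For each $x\in\Omega$ there is $\rho_x>0$, with $Q_{2\sigma\rho_x}(x)\subset\Omega$, such that
$$
\int_{Q_\rho(x)}|w|^p\,d\mu\leq C\rho^p\int_{Q_\rho(x)}|\nabla_\mu w|^p\,d\mu\quad\text{for $\rho\leq\rho_x$ and }w\in W^{1,p}_{\mu,0}(Q_\rho(x);\RR^m).
$$
\item There is $\gamma=\gamma(C_d)>0$ such that $\mu(Q_\rho(x)\setminus Q_{s\rho}(x))\leq C(1-s)^\gamma\mu(Q_\rho(x))$ whenever $Q_\rho(x)\subset\Omega$ and $0<s<1$. In particular, spheres with center $x$ and radius $\rho\in(0,{\rm dist}(x,X\setminus\Omega))$ are $\mu$-null.
\end{enumerate}
\end{proposition}

For (a) see \cite[Chapter 2]{BB11}, for (b) \cite[\S\S3.4--3.5]{HKST15}, for (c) \cite[Theorem 3.2]{HK00} and for (d) \cite[Theorem 5.51]{BB11}. For (e), which uses the length structure, see \cite{CM98} and \cite[Proposition 6.12]{Che99}. These results are often stated under global hypotheses, but their proofs are local; see \cite[\S\S3 and 5]{BB18} on this point. From now on, a ball $Q_\rho(x)$ with $x\in\Omega$ and $\rho\leq\rho_x$ is called \emph{small}.

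\subsection{The truncation lemma}
The following lemma replaces a map $v$ by a Lipschitz map that vanishes outside a ball. The gradient is changed only on a set where the new map has little energy, so no continuity of $L_t$ will be needed.

\begin{lemma}\label{truncation}
For every $K\geq1$ and $\eps>0$ there are $\delta,\Lambda>0$ with the following property. Let $Q=Q_\rho(x)$ be a small ball, let $r:=\rho-d(x,\cdot)$, and let $v,w\in W^{1,p}_\mu(\Omega;\RR^m)$ satisfy
\begin{equation}\label{hyp}
\fint_Q\Big(|\nabla_\mu v|^p+\frac{|w|^p}{r^p}\Big)d\mu\leq K\qquad\text{and}\qquad\fint_Q|v-w|\,d\mu\leq\delta\rho.
\end{equation}
Then there are $z\in{\rm Lip}_0(Q;\RR^m)$, with $|\nabla_\mu z|\leq\Lambda$ a.e., and a measurable set $B\subset Q$ such that
\begin{equation}\label{concl}
\nabla_\mu z=\nabla_\mu v\ \text{ a.e.\ on }Q\setminus B\qquad\text{and}\qquad\int_B\big(1+|\nabla_\mu z|^p\big)\,d\mu\leq\eps\mu(Q).
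\end{equation}
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{truncation}]
Let $k\geq1$ be an integer, to be chosen in terms of $K$ and $\eps$, and set $n:=k^2+k$. We have $r\geq\sqrt\delta\rho$ on $Q_{(1-\sqrt\delta)\rho}(x)$. So Proposition \ref{facts}(e) and Chebyshev's inequality give
$$
\mu\big(Q\cap\{|v-w|>r\}\big)\leq\big(C\delta^{\gamma/2}+\delta^{1/2}\big)\mu(Q)\leq2^{-np}\mu(Q)
$$
for a suitable $\delta=\delta(k)\in(0,1)$. For $1\leq j\leq n$, let $B_j$ be the set of those $y\in Q$ such that
$$
M(\one_Q|\nabla_\mu v|^p)(y)>2^{jp},\quad\text{or}\quad|v(y)|>2^{j+1}r(y),
$$
or $y$ is not a Lebesgue point of $v$. These sets decrease as $j$ increases. The second condition implies $|w(y)|>2^jr(y)$ or $|v(y)-w(y)|>r(y)$. Hence, by \eqref{hyp} and Proposition \ref{facts}(b),
\begin{equation}\label{bad}
\mu(B_j)\leq CK2^{-jp}\mu(Q),\qquad1\leq j\leq n.
\end{equation}

We claim that the map equal to $v$ on $Q\setminus B_j$ and to $0$ on $X\setminus Q$ is $C2^j$-Lipschitz. Let $y\in Q\setminus B_j$, let $y'$ be another point of its domain, and put $\tau:=d(y,y')$.
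\begin{itemize}[leftmargin=*]
\item If $y'\notin Q$, then $r(y)\leq\tau$, so $|v(y)|\leq2^{j+1}\tau$.
\item If $y'\in Q\setminus B_j$ and $r(y)<3\sigma\tau$, then $r(y')<4\sigma\tau$, so $|v(y)|+|v(y')|\leq C2^j\tau$.
\item If $y'\in Q\setminus B_j$ and $r(y)\geq3\sigma\tau$, then $Q_{3\sigma\tau}(y)\subset Q$, so $|v(y)-v(y')|\leq C2^j\tau$ by Proposition \ref{facts}(c).
\end{itemize}
This proves the claim. McShane's extension, applied to each component, now yields a $C2^j$-Lipschitz map $z_j\in{\rm Lip}_0(Q;\RR^m)$ equal to $v$ on $Q\setminus B_j$. By Proposition \ref{facts}(a), $|\nabla_\mu z_j|\leq C2^j$ a.e., and $\nabla_\mu z_j=\nabla_\mu v$ a.e.\ on $Q\setminus B_j$.

The $k$ sets $B_a\setminus B_{a+k}$, $a=k,2k,\dots,k^2$, are disjoint. So we can fix one such $a$ with
\begin{equation}\label{pigeon}
\int_{B_a\setminus B_{a+k}}|\nabla_\mu v|^p\,d\mu\leq\frac Kk\,\mu(Q).
\end{equation}
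Set $B:=B_a$ and $z:=\frac1k\sum_{j=a}^{a+k-1}z_j$. Then $|\nabla_\mu z|\leq C2^n=:\Lambda$ a.e., and $\nabla_\mu z=\nabla_\mu v$ a.e.\ on $Q\setminus B$. Almost everywhere on $B$,
$$
|\nabla_\mu z|\leq\one_{B_a\setminus B_{a+k}}|\nabla_\mu v|+\frac Ck\sum_{j=a}^{a+k-1}2^j\one_{B_j}.
$$
The last sum is at most twice its largest term, so its $p$-th power is at most $2^p\sum_{j=a}^{a+k-1}2^{jp}\one_{B_j}$. From \eqref{bad} and \eqref{pigeon} we get
$$
\int_B\big(1+|\nabla_\mu z|^p\big)\,d\mu\leq CK\big(2^{-kp}+k^{-1}+k^{1-p}\big)\mu(Q).
$$
Since $p>1$, this is at most $\eps\mu(Q)$ when $k$ is large enough.
\end{proof}

\section{Proof of the $\Gamma$-convergence theorem}

We prove Theorem \ref{main} in three steps. Fix $u\in W^{1,p}_\mu(\Omega;\RR^m)$ and let $\nu$ be the finite measure $\beta(1+|\nabla_\mu u|^p)\mu$ on $\Omega$. For $F\in L^p_\mu(\Omega;\MM)$ and $A\in\mathcal O(\Omega)$, put
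$$
\mm_t(F,A):=\inf\Big\{\int_AL_t(y,F+\nabla_\mu w)\,d\mu:w\in W^{1,p}_{\mu,0}(A;\RR^m)\Big\}.
$$
Thus $\mathcal H^\rho_\mu L_t(x,\xi)=\mm_t(\xi,Q_\rho(x))/\mu(Q_\rho(x))$. We abbreviate
$$
\mm_t(A):=\mm_t(\nabla_\mu u,A),\qquad\mm^-(A):=\liminf_{t\to\infty}\mm_t(A),\qquad\mm^+(A):=\limsup_{t\to\infty}\mm_t(A).
$$
Maps in $W^{1,p}_{\mu,0}(A';\RR^m)$ vanish a.e.\ outside $A'$, and so do their gradients. Hence, by \eqref{growth},
\begin{equation}\label{basic}
0\leq\mm_t(A)\leq\nu(A),\qquad\mm_t(A)\leq\mm_t(A')+\nu(A\setminus A')\quad\text{for open }A'\subset A.
\end{equation}
The same inequalities hold for $\mm^\pm$.

\medskip

\paragraph{\bf Step 1: imposing boundary values}
We first compare the $\Gamma$-limits with $\mm^\pm$.

\begin{lemma}\label{boundary}
For every small ball $Q$ we have $\mm^-(Q)\leq E^-(u,Q)$ and $\mm^+(Q)\leq E^+(u,Q)$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{boundary}]
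Let $u_t\to u$ in $L^p_\mu(\Omega;\RR^m)$. It suffices to show that $\mm_t(Q)\leq E_t(u_t,Q)+o(1)$ as $t\to\infty$. By \eqref{basic} we need only consider those $t$ for which $E_t(u_t,Q)\leq\nu(Q)$. For these $t$, \eqref{growth} shows that $v:=u_t-u$ and $w:=0$ satisfy the first condition in \eqref{hyp} with $K$ independent of $t$. Given $\eps>0$, the second condition holds for large $t$. With $z$ and $B$ from Lemma \ref{truncation},
$$
\mm_t(Q)\leq E_t(u+z,Q)\leq E_t(u_t,Q)+C\nu(B)+C\eps\mu(Q).
$$
Since $\mu(B)\leq\eps\mu(Q)$ and $\nu\ll\mu$, the last two terms tend to $0$ with $\eps$, uniformly in $t$.
\end{proof}

\medskip

\paragraph{\bf Step 2: freezing the gradient}
A second use of Lemma \ref{truncation} connects $\mm_t$ with \eqref{cell}.

\begin{lemma}\label{freezing}
For a.e.\ $x\in\Omega$, the quantities
$$
\frac{\mm_t(Q_\rho(x))}{\mu(Q_\rho(x))}\qquad\text{and}\qquad\mathcal H^\rho_\mu L_t(x,\nabla_\mu u(x))
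$$
have the same iterated limit, for each of the four ways of taking first a lower or upper limit as $t\to\infty$ and then a lower or upper limit as $\rho\to0$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{freezing}]
Write $\xi:=\nabla_\mu u(x)$ and $Q:=Q_\rho(x)$. Almost every $x$ lies in a chart $\Omega_i$, satisfies \eqref{ell} and, by Lebesgue's theorem, satisfies
\begin{equation}\label{leb}
\fint_Q|\nabla_\mu u-\xi|^p\,d\mu\to0\qquad\text{and}\qquad\frac{\mu(Q\setminus\Omega_i)}{\mu(Q)}\to0\qquad\text{as }\rho\to0.
\end{equation}
Fix such an $x$. Constants $C_\xi$ are like $C$ but may also depend on $|\xi|$.

Let $(F,G,v_0)$ be either $(\nabla_\mu u,\xi,u-\ell_x)$ or $(\xi,\nabla_\mu u,\ell_x-u)$. In both cases
\begin{equation}\label{shift}
G+\nabla_\mu v_0=F\quad\text{a.e.\ on }\Omega_i.
\end{equation}
As $\nabla_\mu\ell_x$ is bounded, \eqref{ell} and \eqref{leb} give $\fint_Q|\nabla_\mu v_0|^p\,d\mu\to0$. With $c_\rho:=\fint_Qv_0\,d\mu$, the Poincar\'e inequality then gives $\fint_Q|v_0-c_\rho|\,d\mu=o(\rho)$.

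Fix $s,\eps\in(0,1)$ and let $Q':=Q_{s\rho}(x)$. For each $t$ and $\rho$, choose $w\in W^{1,p}_{\mu,0}(Q';\RR^m)$ with
$$
\int_{Q'}L_t(y,F+\nabla_\mu w)\,d\mu\leq\mm_t(F,Q')+\eps\mu(Q).
$$
By \eqref{growth} and \eqref{leb}, $\fint_Q|\nabla_\mu w|^p\,d\mu\leq C_\xi$ for small $\rho$ and all $t$. Since $r=\rho-d(x,\cdot)\geq(1-s)\rho$ on $Q'$, Proposition \ref{facts}(d) gives $\fint_Q|w|^pr^{-p}\,d\mu\leq C_\xi(1-s)^{-p}$. So Lemma \ref{truncation} applies to $w$ and
$$
v:=w+v_0-c_\rho,
$$
with $K=C_\xi(1-s)^{-p}$, for all $\rho$ below a threshold independent of $t$. Let $z$, $B$ and $\Lambda$ be as in that lemma, and note that $\Lambda$ depends on neither $t$ nor $\rho$.

Put $S:=B\cup(Q\setminus\Omega_i)$. By \eqref{concl} and \eqref{shift}, $G+\nabla_\mu z=F+\nabla_\mu w$ a.e.\ on $Q\setminus S$. Testing $\mm_t(G,Q)$ with $z$, we find
$$
\mm_t(G,Q)\leq\mm_t(F,Q')+\eps\mu(Q)+\beta\int_{Q\setminus Q'}\big(1+|F|^p\big)\,d\mu+C\int_S\big(1+|G|^p+|\nabla_\mu z|^p\big)\,d\mu.
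$$
Here $|F|^p+|G|^p\leq C_\xi+C|\nabla_\mu u-\xi|^p$, and
$$
\int_S\big(1+|\nabla_\mu z|^p\big)\,d\mu\leq\eps\mu(Q)+(1+\Lambda^p)\,\mu(Q\setminus\Omega_i).
$$
We divide by $\mu(Q)\geq\mu(Q')$ and use \eqref{leb} and Proposition \ref{facts}(e) to obtain
$$
\frac{\mm_t(G,Q_\rho(x))}{\mu(Q_\rho(x))}\leq\frac{\mm_t(F,Q_{s\rho}(x))}{\mu(Q_{s\rho}(x))}+C_\xi\big(\eps+(1-s)^\gamma\big)+o(1)\quad\text{as }\rho\to0,
$$
uniformly in $t$. Take any of the four iterated limits; none is affected by replacing $\rho$ with $s\rho$. Then let $\eps\to0$ and $s\to1$. The two choices of $(F,G,v_0)$ give the two required inequalities.
\end{proof}

\begin{remark}\label{affine}
The corresponding step in \cite{AHM17} uses a function whose $\mu$-gradient equals $\nabla_\mu u(x)$ on almost all of $\Omega$ \cite[Proposition 3.7(d)]{AHM17}. In general only \eqref{ell} is available. For instance, on $[0,1]^2$ take the coordinates $(y_1,y_2)$ where $y_1<1/2$ and $(y_1,-y_2)$ where $y_1>1/2$. A function with $\mu$-gradient $(0,1)$ would be independent of $y_1$, and yet have opposite nonzero $y_2$-derivatives on the two halves. In the proof above, the bound $|\nabla_\mu z|\leq\Lambda$ takes care of the set $Q\setminus\Omega_i$.
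\end{remark}

\medskip

\paragraph{\bf Step 3: covering by finitely many balls}
Set $q^\pm(x,\rho):=\mm^\pm(Q_\rho(x))/\mu(Q_\rho(x))$ and
$$
f^-(x):=\limsup_{\rho\to0}q^-(x,\rho),\qquad f^+(x):=\liminf_{\rho\to0}q^+(x,\rho).
$$
By Lemma \ref{freezing}, it remains to show that $f^\pm\in L^1_\mu(\Omega)$, that \eqref{lower} and \eqref{upper} hold with $f^\pm$ in place of $L^\pm_u$, and that $q^+(x,\rho)$ converges as $\rho\to0$ for a.e.\ $x$.

\begin{lemma}\label{covering}
The functions $f^\pm$ belong to $L^1_\mu(\Omega)$. For either sign, every $A\in\mathcal O(\Omega)$ and every $\eps\in(0,1)$, there are disjoint small balls $Q_1,\dots,Q_n\subset A$ of radii less than $\eps$ such that
\begin{equation}\label{cover}
\nu\Big(A\setminus\bigcup_{j=1}^nQ_j\Big)\leq\eps\qquad\text{and}\qquad\Big|\sum_{j=1}^n\mm^\pm(Q_j)-\int_Af^\pm\,d\mu\Big|\leq2\eps.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{covering}]
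Let $0<\rho<\eta<{\rm dist}(x,X\setminus\Omega)$ and $\tau:=d(x,y)$. We have $Q_{\rho-\tau}(y)\subset Q_\rho(x)\subset Q_{\rho+\tau}(y)$. As spheres are null, the measures of the differences tend to $0$ as $y\to x$. So \eqref{basic} gives
$$
\limsup_{y\to x}q^\pm(y,\rho+\tau)\leq q^\pm(x,\rho)\leq\liminf_{y\to x}q^\pm(y,\rho-\tau).
$$
Hence, on the open set $\{{\rm dist}(\cdot,X\setminus\Omega)>\eta\}$, the function $\sup_{\rho<\eta}q^-(\cdot,\rho)$ is lower semicontinuous and $\inf_{\rho<\eta}q^+(\cdot,\rho)$ is upper semicontinuous. Letting $\eta\to0$ shows that $f^\pm$ are Borel. By \eqref{basic} and Lebesgue's theorem, $0\leq f^\pm\leq\beta(1+|\nabla_\mu u|^p)$ a.e.

At a Lebesgue point $x\in A$ of $f^\pm$, the number $f^\pm(x)$ is both the limit of $\fint_{Q_\rho(x)}f^\pm\,d\mu$ and a cluster value of $q^\pm(x,\rho)$ as $\rho\to0$. So there are balls $Q$ centered at $x$, of arbitrarily small radius, with
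$$
\Big|\mm^\pm(Q)-\int_Qf^\pm\,d\mu\Big|\leq\eps\,\frac{\mu(Q)}{\mu(\Omega)}.
$$
Keep those which are small, have radius less than $\eps$ and have closure in $A$. By Vitali's theorem, and because spheres are null, countably many disjoint ones cover almost all of $A$. Finitely many of these satisfy the first inequality in \eqref{cover}. The second follows by summing, since $f^\pm\mu\leq\nu$.
\end{proof}

\noindent\emph{The lower bound.} Take the balls of Lemma \ref{covering} for the sign $-$. By superadditivity and Lemma \ref{boundary},
$$
E^-(u,A)\geq\sum_jE^-(u,Q_j)\geq\sum_j\mm^-(Q_j)\geq\int_Af^-\,d\mu-2\eps.
$$
Letting $\eps\to0$ gives \eqref{lower}.

\smallskip

\noindent\emph{The upper bound.} Take the balls of Lemma \ref{covering} for the sign $+$. For each $t$ and $j$, choose $w_{t,j}\in W^{1,p}_{\mu,0}(Q_j;\RR^m)$ with $E_t(u+w_{t,j},Q_j)\leq\mm_t(Q_j)+\eps/n$, and put $w^\eps_t:=\sum_jw_{t,j}$. Then
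$$
E_t(u+w^\eps_t,A)\leq\sum_j\mm_t(Q_j)+2\eps\leq\nu(A)+2.
$$
The sum is finite, so the first inequality and \eqref{cover} give $T_\eps$ such that
$$
E_t(u+w^\eps_t,A)\leq\int_Af^+\,d\mu+5\eps\quad\text{for }t\geq T_\eps.
$$
The second inequality, \eqref{growth} and Proposition \ref{facts}(d) give, for all $t$,
$$
\int_\Omega|w^\eps_t|^p\,d\mu\leq C\eps^p\int_A|\nabla_\mu w^\eps_t|^p\,d\mu\leq C\eps^p\big(\nu(A)+1\big).
$$
We may assume that $T_{1/k}$, $k\geq2$, increases to $\infty$. Set $u_t:=u+w_t^{1/k}$ for $T_{1/k}\leq t<T_{1/(k+1)}$. Then $u_t\to u$ in $L^p_\mu(\Omega;\RR^m)$, and therefore
\begin{equation}\label{ub}
E^+(u,A)\leq\int_Af^+\,d\mu\quad\text{for all }A\in\mathcal O(\Omega).
\end{equation}

\smallskip

\noindent\emph{The identity in \eqref{upper}.} By \eqref{ub}, $\sum_jE^+(u,A_j)\leq\int_Af^+\,d\mu$ for disjoint open sets $A_j\subset A$. Conversely, by Lemma \ref{boundary} and \eqref{cover}, the balls just used satisfy $\sum_jE^+(u,Q_j)\geq\int_Af^+\,d\mu-2\eps$.

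\smallskip

\noindent\emph{Existence of the limit.} Lemma \ref{boundary} and \eqref{ub} give $q^+(x,\rho)\leq\fint_{Q_\rho(x)}f^+\,d\mu$ for $\rho\leq\rho_x$. So at every Lebesgue point $x$ of $f^+$,
$$
\limsup_{\rho\to0}q^+(x,\rho)\leq f^+(x)=\liminf_{\rho\to0}q^+(x,\rho).
$$
This completes the proof of Theorem \ref{main}.\qed

\end{document}
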